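\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\BM}{\delta_{\rm BM}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Stability for random simplices]{Stability for the volume of random
simplices via the second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moments of the relative volume of a random simplex in a convex body are
smallest for ellipsoids and, in the plane, largest for triangles. Ambrus and
B\"or\"oczky proved stability versions of both facts. We give a short proof of
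their two theorems by reducing every moment to the second one. For the minimum
in $\R^d$, it also improves the exponent $d+3$ to the optimal $(d+3)/2$.
\end{abstract}

\maketitle

\section{Introduction and history}

Choose $d+1$ random points in a convex body $K\subset\R^d$, $d\geq2$. If the
simplex they span is on average almost as small as in an ellipsoid of the same
volume, how close must $K$ be to an ellipsoid? One can ask the same when one
vertex is pinned at the centroid, for higher moments, and at the opposite
extreme.

We write $V$ for volume, $o$ for the origin, $B^d$ for the Euclidean unit ball,
$T^2$ for a triangle, and $[x_1,\ldots,x_n]$ for a convex hull. Random points
of a body are independent and uniform, and $\Ex$ denotes expectation. Standard
facts about convex bodies can be found in R. Schneider \cite{Sch}.

\begin{defi}
For $p\geq1$, a convex body $K\subset\R^d$ with centroid $z$, and random points
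$x_1,\ldots,x_{d+1}$ of $K$, put
\[
\E^p_{d+1}(K)=\frac{\Ex\,V([x_1,\ldots,x_{d+1}])^p}{V(K)^p},\qquad
\E^p_*(K)=\frac{\Ex\,V([z,x_1,\ldots,x_d])^p}{V(K)^p}.
\]
\end{defi}

Both functionals are affine invariant, continuous in the Hausdorff metric, and
at most $1$. We treat them together: $\E^p$ is either of the two, and $n$ is
the number of random vertices, so $n=d$ for $\E^p_*$ and $n=d+1$ for
$\E^p_{d+1}$.

Section~\ref{results} states the results. Section~\ref{shadow} contains the
reduction to $p=2$, and Sections~\ref{min} and \ref{max} complete the proofs.

\bigskip
\noindent{\bf 1.1.} {\em The extremal bodies.}
The subject grew out of Sylvester's four point problem. By the work of
W. Blaschke \cite{Bla}, H. Busemann \cite{Bus} and H. Groemer \cite{Gro},
ellipsoids minimise $\E^p$. In the plane, triangles are the maximisers; see
\cite{Bla}, L. Dalla and D.G. Larman \cite{DL}, A. Giannopoulos \cite{Gia},
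C. Saroglou \cite{Sar}, and \cite{AB}. S. Campi, A. Colesanti and P. Gronchi
\cite{CCG} found a common reason for the two results: the moments are convex
along certain movements of parallel chords.

\bigskip
\noindent{\bf 1.2.} {\em The second moment.}
Let $D=D(x_1,\ldots,x_n)$ be the determinant with columns $x_i$ if $n=d$, and
with columns $(1,x_i)$ if $n=d+1$. When the centroid of $K$ is $o$,
\begin{equation}\label{det}
\E^p(K)=(d!\,V(K))^{-p}\,\Ex|D|^p.
\end{equation}
For independent copies $w_1,\ldots,w_n$ of a bounded random vector
$w\in\R^n$, expanding the determinants gives the classical identity
\begin{equation}\label{gram}
\Ex\det(w_1,\ldots,w_n)^2=n!\,\det\Ex(ww^\top).
\end{equation}
Hence $\E^2(K)=n!\,(d!\,V(K))^{-2}\det\Cov(K)$, where $\Cov(K)$ is the
covariance matrix of a random point of $K$. This is the familiar link with the
isotropic constant, see V.D. Milman and A. Pajor \cite{MP}. Applying the
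arithmetic-geometric mean inequality to the eigenvalues of $\Cov(K)$, we get
for $K$ in any position
\begin{equation}\label{trace}
\E^2(K)\leq\frac{n!}{(d!)^2d^d}\,J(K)^d,\quad\text{where }
J(K)=V(K)^{-1-\frac2d}\int_K\|x\|^2\,dx.
\end{equation}
Equality holds if the centroid is $o$ and $\Cov(K)$ is a multiple of the
identity. Every convex body has an affine image $K$ with centroid $o$ and
$\Cov(K)$ equal to the identity. By R. Kannan, L. Lov\'asz and M. Simonovits
\cite[Theorem 4.1]{KLS}, such a body satisfies
\begin{equation}\label{kls}
B^d\subset K\subset(d+1)B^d.
\end{equation}

\section{Main results}\label{results}

The {\em Banach-Mazur distance} $\BM(K,L)$ of two convex bodies is the least
$\lambda\geq1$ such that some affine image of $L$ contains $K$ and is contained
in a translate of $\lambda K$. John's theorem gives $\BM(K,B^d)\leq d$, and
consequently $\BM(K,T^2)\leq4$ in the plane.

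We begin with the minimum.

\begin{theorem}\label{thmmin}
For each $d\geq2$ there is a $\gamma>0$ such that for all $p\geq1$ and all
convex bodies $K\subset\R^d$, with $\delta=\BM(K,B^d)-1$,
\begin{align*}
\E^p_*(K)&\geq(1+\gamma^p\delta^{(d+3)/2})\,\E^p_*(B^d),\\
\E^p_{d+1}(K)&\geq(1+\gamma^p\delta^{(d+3)/2})\,\E^p_{d+1}(B^d).
\end{align*}
The exponent of $\delta$ cannot be lowered for any $d$ and $p$.
\end{theorem}

G. Ambrus and K.J. B\"or\"oczky \cite[Theorem 4]{AB} proved these inequalities
for centrally symmetric $K$, and with the exponent $d+3$ for general $K$. As
$\delta<d$, Theorem~\ref{thmmin} contains both statements. Earlier estimates,
with exponents of order $d^2$, are discussed in \cite{AB}. For the stability of
the related Busemann-Petty centroid inequality and its $L_p$ version, see
M.N. Ivaki \cite{Iva} and F. Mar\'in Sola \cite{Mar}.

The result for the maximum is \cite[Theorem 5]{AB}.

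\begin{theorem}\label{thmmax}
There is an absolute constant $c>0$ such that for all $p\geq1$ and all convex
bodies $K\subset\R^2$, with $\delta=\BM(K,T^2)-1$,
\begin{align*}
\E^p_*(K)&\leq(1-c^p\delta^2)\,\E^p_*(T^2),\\
\E^p_3(K)&\leq(1-c^p\delta^2)\,\E^p_3(T^2).
\end{align*}
The exponent of $\delta$ cannot be lowered for any $p$.
\end{theorem}

The proofs in \cite{AB} construct, for each theorem and each model, a
particular movement of the body and particular families of chords on which the
change of $\E^p$ can be detected. For the minimum they also need a reduction to
symmetric bodies from \cite{Bor}, which doubles the exponent. We avoid these
steps by showing that $\E^p$ remains convex along {\em all} the movements of
\cite{CCG} after a small multiple of $\E^2$ is subtracted. The usual qualitative
arguments then apply to the difference, and only $p=2$ is left. By
\eqref{trace}, that case concerns the single integral $\int_K\|x\|^2dx$.

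The device of subtracting a quadratic term was used by X. Yan and Y. Yao
\cite{YY} for the stability of Riesz's rearrangement inequality. They split the
kernel pointwise. Here $|z|^p-cz^2$ need not be convex, and convexity appears
only after averaging. For $p=2$, the second variation along the same movements
is studied by C. Kipp \cite{Kip}.

\section{Linear shadow systems and the second moment}\label{shadow}

We write $f\gg g$ or $g\ll f$ if $f\geq ag$ for some $a>0$ depending only on
$d$, and in particular not on $p$. Since $a\geq a^p$ for $a\in(0,1]$, such
factors can be absorbed into constants of the form $c^p$.

Let $K$ be a convex body, let $v\neq o$, and let $\varphi$ be a bounded Borel
function on $K$ that is constant on each chord parallel to $v$. Suppose that
the sets
\[
K_t=\{x+t\varphi(x)v:\,x\in K\}
\]
are convex bodies for all $t$ in an interval. Following \cite{AB}, we call them
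a {\em linear shadow system}; the notion comes from \cite{CCG}. The map
$x\mapsto x+t\varphi(x)v$ preserves volume, by Fubini's theorem.

\begin{lemma}\label{key}
There is a $c_0>0$, depending only on $d$, such that for every $p\geq1$ the
functional
\[
F=\E^p-c_0^p\,\E^2
\]
is convex along every linear shadow system.
\end{lemma}

\begin{proof}
A continuous function $f$ on an interval is convex provided that
\[
\liminf_{t\to0}\,t^{-2}\big(f(t_0+t)+f(t_0-t)-2f(t_0)\big)\geq0
\]
at every interior point $t_0$. We check this for $f(t)=F(K_t)$, whose
continuity will be clear from \eqref{moving}.

Shifting the parameter and applying an affine map, we may assume that $t_0=0$,
that $K=K_0$ has centroid $o$ and identity covariance matrix, and that $v$ is
the last basis vector. Put $R=d+1$, so that $B^d\subset K\subset RB^d$ by
\eqref{kls}. Write $x=(y,s)\in\R^{d-1}\times\R$ and $\varphi=\varphi(y)$.
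Subtracting an affine function of $y$ from $\varphi$ replaces each $K_t$ by an
affine image and leaves $K$ unchanged. We may therefore assume that
\begin{equation}\label{orth}
\text{$\varphi$ is orthogonal in $L^2(K)$ to all affine functions of $y$.}
\end{equation}
In particular, every $K_t$ has centroid $o$.

Let $x_i=(y_i,s_i)$, $i=1,\ldots,n$, be random points of $K$, and let
$\Delta_1,\ldots,\Delta_n$ be the cofactors of the last row of $D$. They depend
only on $y_1,\ldots,y_n$, and
\[
D=\sum_i\Delta_is_i,\qquad\sum_i\Delta_iy_i=o.
\]
With $\mu=\sum_i\Delta_i\varphi(y_i)$, formula \eqref{det} becomes
\begin{equation}\label{moving}
\E^p(K_t)=(d!\,V(K))^{-p}\,\Ex|D+t\mu|^p.
\end{equation}
Consider the non-negative random variable
\[
g_t=t^{-2}\big(|D+t\mu|^p+|D-t\mu|^p-2|D|^p\big).
\]
For $p=2$ its mean is $2\,\Ex\mu^2=2\,n!\,\Ex\varphi^2$, by \eqref{gram} and
\eqref{orth}. Since $1\ll V(K)\ll1$, it suffices to find $c_1>0$, depending
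only on $d$, such that for all $p\geq1$,
\begin{equation}\label{goal}
\liminf_{t\to0}\Ex g_t\geq c_1^p\,\Ex\varphi^2.
\end{equation}

Let $r=1/(8d^2R)$, and let $G$ be the event that $\Delta_1\neq0$ and
$\|y_i\|\leq r$ for all $i\geq2$. Note that $G$ puts no restriction on $y_1$.
Condition on values $y_1,\ldots,y_n$ for which $G$ holds, and choose $j$ with
$|\Delta_j|=M:=\max_i|\Delta_i|$. We claim that
\begin{equation}\label{density}
\text{the conditional density of $D$ is $\gg1/M$ on $[-M/4,M/4]$.}
\end{equation}

The $s_i$ are now independent and uniform on subintervals of $[-R,R]$. If
$\|y_i\|\leq\frac12$, then the $i$th interval contains $[-\frac12,\frac12]$, so
$|\Delta_is_i|\leq M/(4d)$ with probability at least $1/(4dR)$. If
$\|y_i\|>\frac12$, then $i=1$, and
\[
|\Delta_1|\leq2\|\Delta_1y_1\|=2\Big\|\sum_{k\geq2}\Delta_ky_k\Big\|
\leq2drM=\frac{M}{4dR}.
\]
In that case $j\neq1$, and $|\Delta_1s_1|\leq M/(4d)$ holds surely. Thus, in
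all cases, $|\sum_{i\neq j}\Delta_is_i|\leq M/4$ with probability at least
$(4dR)^{-d}$, while the independent summand $\Delta_js_j$ has density at least
$1/(2RM)$ on $[-M/2,M/2]$. This proves \eqref{density}.

For $a>0$, the function $\tau\mapsto\int_{-a}^a|z+\tau|^p\,dz$ has second
derivative $2pa^{p-1}$ at $\tau=0$. Take $a=M/4$. Using $g_t\geq0$,
\eqref{density} and $|\Delta_1|\leq M\ll1$, we obtain on $G$
\[
\liminf_{t\to0}\Ex(g_t\mid y_1,\ldots,y_n)\gg
M^{-1}(M/4)^{p-1}\mu^2\gg4^{-p}|\Delta_1|^p\mu^2.
\]

It remains to average. For fixed $y_2,\ldots,y_n$, the cofactor $\Delta_1$ is
constant, and $\mu-\Delta_1\varphi(y_1)$ is an affine function of $y_1$. By
\eqref{orth}, the mean of $\mu^2$ over $y_1$ is at least
$\Delta_1^2\,\Ex\varphi^2$. Fatou's lemma and Jensen's inequality now give
\begin{align*}
\liminf_{t\to0}\Ex g_t
&\gg4^{-p}\,\Ex\big(\mathbf 1_G|\Delta_1|^{p+2}\big)\,\Ex\varphi^2\\
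&\geq4^{-p}\big(\Ex\,\mathbf 1_G|\Delta_1|\big)^{p+2}\,\Ex\varphi^2.
\end{align*}
Finally $\Ex\,\mathbf 1_G|\Delta_1|\gg1$, because $\Delta_1$ is a fixed
non-zero polynomial in $y_2,\ldots,y_n$, and each $y_i$ has density $\gg1$ on
$rB^{d-1}$. Hence \eqref{goal} holds.
\end{proof}

From now on, $F$ is the functional of Lemma~\ref{key}. Like $\E^p$, it is
continuous and affine invariant.

\section{The minimum inequalities}\label{min}

For $p=2$, we quantify the usual proof that the ball has the least moment of
inertia.

\begin{lemma}\label{ball}
If $\BM(K,B^d)=1+\delta$ with $\delta>0$, then
$\E^2(K)-\E^2(B^d)\gg\delta^{(d+3)/2}$.
\end{lemma}

\begin{proof}
We may assume that $V(K)=V(B^d)$ and that equality holds in \eqref{trace}. Then
$\E^2(K)/\E^2(B^d)=(J(K)/J(B^d))^d$, so it is enough to show that
\begin{equation}\label{inertia}
\int_K\|x\|^2dx-\int_{B^d}\|x\|^2dx
=\int_{K\triangle B^d}\big|\|x\|^2-1\big|\,dx
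\end{equation}
is $\gg\delta^{(d+3)/2}$. Let $\eps=\delta/(8d)<1/8$. As
$(1+5\eps)/(1-\eps)<1+\delta$, one of the inclusions
$(1-\eps)B^d\subset K\subset(1+5\eps)B^d$ fails.

If the first fails, then for some unit vector $u$, the cap of $(1-\eps/2)B^d$
given by $\la x,u\ra\geq1-\eps$ lies in $B^d\setminus K$.

If the first holds, then $K$ contains $(1+5\eps)u$ for some unit vector $u$,
and hence the ball $\frac{1+5\eps}2u+\frac{1-\eps}2B^d$. The cap of this ball
given by $\la x,u\ra\geq1+\eps$ lies in $K\setminus B^d$.

Either cap has height at least $\eps/2$ and belongs to a ball of radius at
least $1/4$, so its volume is $\gg\eps^{(d+1)/2}$. On the cap, the last
integrand in \eqref{inertia} is at least $\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmin}]
Given a hyperplane, move each chord of $K$ orthogonal to it at constant speed
to its mirror image. The upper and lower boundary functions remain concave and
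convex, respectively, so this is a linear shadow system. It joins $K$ to a
reflected copy, and its middle member is the Steiner symmetral of $K$. By
Lemma~\ref{key}, Steiner symmetrisation does not increase $F$. A suitable
sequence of successive symmetrals of $K$ converges to a ball, so
$F(K)\geq F(B^d)$. In other words,
\[
\E^p(K)-\E^p(B^d)\geq c_0^p\big(\E^2(K)-\E^2(B^d)\big).
\]
Both inequalities follow from Lemma~\ref{ball} and $\E^p(B^d)\leq1$.

To see that the exponent is optimal, fix $d$ and $p$, and let $e_1,e_2$ be
orthonormal. For small $\eta>0$, let
$L=\{x\in B^d:|\la x,e_1\ra|\leq1-\eta\}$, and let $K$ be the dilate of $L$
with $V(K)=V(B^d)$. The function $\psi=\mathbf 1_K-\mathbf 1_{B^d}$ is supported
within distance $O(\eta)$ of the unit sphere, and satisfies $\int\psi=0$ and
$\int|\psi|=O(\eta^{(d+1)/2})$. Expand
\[
\int_{K^n}|D|^p=\int|D|^p\prod_{i=1}^n(\mathbf 1_{B^d}+\psi)(x_i)\,dx_1\ldots dx_n.
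\]
A term with one factor $\psi$ is the integral of $\psi$ against a fixed radial,
locally Lipschitz function. We may subtract the value of that function on the
unit sphere, so the term is $O(\eta\int|\psi|)$. Terms with more factors $\psi$
are $O(\eta^{d+1})$. Therefore $\E^p(K)-\E^p(B^d)=O(\eta^{(d+3)/2})$.

Since $L$ is $o$-symmetric, some quadratic form $Q$ satisfies
$1\leq Q\leq(1+\delta)^2$ on $\partial L$. This boundary contains
$(1-\eta)e_1$, $e_2$ and $(e_1\pm e_2)/\sqrt2$. By the parallelogram law,
\[
2+2\eta\leq Q(e_1)+Q(e_2)
=Q\Big(\frac{e_1+e_2}{\sqrt2}\Big)+Q\Big(\frac{e_1-e_2}{\sqrt2}\Big)
\leq2(1+\delta)^2.
\]
Thus $\eta=O(\delta)$, while $\delta\to0$ as $\eta\to0$.
\end{proof}

\section{The maximum inequalities in the plane}\label{max}

Now $d=2$, and $A$ denotes area. The following way of removing vertices is well
known, see \cite{DL,CCG,AB}.

\begin{lemma}\label{slide}
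Let $\Phi$ be a functional that is convex along linear shadow systems. Every
convex polygon can be deformed continuously, through convex polygons, into a
triangle so that $\Phi$ never decreases.
\end{lemma}

\begin{proof}
Let $q_1,\ldots,q_k$, $k\geq4$, be the vertices in cyclic order. Shear the
triangle $[q_k,q_1,q_2]$ parallel to its fixed base $[q_k,q_2]$, and keep the
rest of the polygon in place. This is a linear shadow system until the angle at
$q_2$ (in one direction) or at $q_k$ (in the other) reaches $\pi$, which happens
in finite time. By convexity, $\Phi$ is non-decreasing in at least one of the
two directions. Following it to the end removes a vertex, and we repeat.
\end{proof}

The lemma applies to $F$, and by \eqref{moving} also to $\E^2$.

Let $T$ be a triangle of least area containing $K$, and put
\[
\eps(K)=1-A(K)/A(T).
\]
This is a continuous affine invariant that vanishes only for triangles. Recall
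that $K$ contains the midpoint of each side of $T$. Otherwise the midpoint could
be strictly separated from the contact set by a point of that side, and a small
rotation of the side about this point would give a smaller triangle containing
$K$.

The idea of the next lemma is that $T\setminus K$ lies far from the centre of
$T$ on average. That removing such mass lowers $\E^2$ to first order is
expressed by the variational formula of L. Rademacher \cite{Rad}; we use
\eqref{trace} instead. We also need Favard's inequality \cite{Fav}: if $f\geq0$
is concave on $[0,1]$, then $\int_0^1f^2\leq\frac43(\int_0^1f)^2$.

\begin{lemma}\label{local}
If $0<\eps=\eps(K)\leq1/40$, then
\[
\E^2(K)\leq(1-\eps/8)\,\E^2(T^2)\quad\text{and}\quad
\BM(K,T^2)\leq1+3\sqrt\eps.
\]
\end{lemma}

\begin{proof}
We may assume that $T$ is regular, with unit vectors $u_1,u_2,u_3$ as vertices.
Then the mean of $\|x\|^2$ over $T$ is $1/4$, and $T$ gives equality in
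\eqref{trace}. Let $T_i=\frac12(T+u_i)$ be the corner triangles. As $K$ contains
the midpoints of the sides, $T\setminus K$ is the disjoint union of the sets
$C_i=T_i\setminus K$. Write $A(C_i)=\eps_iA(T)$, so that $\sum\eps_i=\eps$.

Fix $i$ with $\eps_i>0$, and take affine coordinates $(\xi,h)$ in which $T_i$
has vertices $(0,0)$, $(1,0)$ and $u_i=(\frac12,1)$. In these coordinates,
$\la x,u_i\ra=(1+3h)/4$ and $C_i$ has area $2\eps_i$. The set $K\cap T_i$ is the
region under the graph of a concave function $f\geq0$ on $[0,1]$ with
$\int_0^1f=(1-4\eps_i)/2$. By Favard's inequality,
\[
\int_{C_i}h\,d\xi\,dh=\frac16-\frac12\int_0^1f^2
\geq\frac{1-(1-4\eps_i)^2}6=2\eps_i\cdot\frac{2-4\eps_i}3.
\]
So the mean of $\la x,u_i\ra$ over $C_i$ is at least $\frac34-\eps_i$. By
Jensen's inequality, the mean of $\|x\|^2$ over $T\setminus K$ is at least
$(\frac34-\eps)^2$. Consequently,
\[
\frac{J(K)}{J(T)}\leq\frac{1-4\eps(\frac34-\eps)^2}{(1-\eps)^2}
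\leq1-\frac{\eps/4-5\eps^2}{(1-\eps)^2}\leq1-\frac\eps8,
\]
and \eqref{trace} yields the first assertion.

Let $\theta=2\sqrt\eps<1/3$. The disc inscribed in the triangle
$(1-\theta)u_i+\theta T\subset T$ has centre $(1-\theta)u_i$ and area
$\frac{\pi}{3\sqrt3}\theta^2A(T)>2\eps A(T)$. If its centre were outside $K$,
then half of the disc would lie in $T\setminus K$, whose area is only
$\eps A(T)$. Hence $(1-\theta)T\subset K\subset T$, and
$\BM(K,T^2)\leq(1-\theta)^{-1}\leq1+3\sqrt\eps$.
\end{proof}

We pass to arbitrary bodies by a continuity argument, as is done in \cite{AB}.

\begin{coro}\label{global}
If $\BM(K,T^2)=1+\delta$ with $\delta>0$, then
$\E^2(K)\leq(1-\delta^2/2880)\,\E^2(T^2)$.
\end{coro}

\begin{proof}
For $\eps(K)\leq1/40$, this follows from Lemma~\ref{local}. If $K$ is a polygon
with $\eps(K)>1/40$, then the deformation of Lemma~\ref{slide} for $\Phi=\E^2$
passes through a polygon $K'$ with $\eps(K')=1/40$. Thus
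\[
\E^2(K)\leq\E^2(K')\leq(1-1/320)\,\E^2(T^2).
\]
By approximation, the resulting bound holds for every $K$ with $\eps(K)>1/40$.
It remains to recall that $\delta\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmax}]
Lemmas~\ref{key} and \ref{slide} give $F(K)\leq F(T^2)$ for polygons, and by
continuity for all $K$. In other words,
\[
\E^p(T^2)-\E^p(K)\geq c_0^p\big(\E^2(T^2)-\E^2(K)\big).
\]
Both inequalities follow from Corollary~\ref{global} and $\E^p(T^2)\leq1$.

For optimality we check the example proposed in \cite{AB}. Let $T$ be a triangle
of unit area with a vertex at $o$, and let $K$ be the trapezoid left after
cutting off $\eta T$, where $\eta>0$ is small. The removed area is $\eta^2$ and
the centroid moves by $O(\eta^2)$, so $\E^p(T)-\E^p(K)=O(\eta^2)$ for fixed $p$.
A largest triangle in $K$ can be chosen among those spanned by vertices of $K$,
and so has area $1-\eta$. Therefore
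$(1+\delta)^2\geq A(K)/(1-\eta)=1+\eta$. Again $\eta=O(\delta)$, while
$\delta\to0$ as $\eta\to0$.
\end{proof}

\end{document}
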